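\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}
\newcommand{\CI}{\mathcal I}
\newcommand{\CK}{\mathcal K}
\newcommand{\CO}{\mathcal O}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\sJ}{\mathsf J}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\vol}{\mathop{\rm vol}\nolimits}
\newcommand{\val}{\mathop{\rm val}\nolimits}
\newcommand{\fp}{\mathrm{f.p.}\!}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\qed}{\hfill $\Box$\medskip}
\newenvironment{proof}{\par{\it Proof. }}{\qed\smallskip}

\begin{document}

\title{Fourier transforms of weighted orbital integrals\\ on $p$-adic general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
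We compute the Fourier transform of Arthur's invariant distribution $I_M(\gamma)$ for the Levi subgroup $M=\GL(n-1)\times\GL(1)$ of $\GL(n)$ over a $p$-adic field, for all $n$, all $p$ and all regular~$\gamma$. The answer is the finite part of the Plancherel measure divided by the squared modulus of a Rankin--Selberg gamma factor. The same kernel describes the restriction of tempered characters to~$M$. By iteration we obtain a formula for every tempered character on the whole split torus, and hence for the discrete part of the Fourier transform attached to the minimal Levi subgroup.
\end{abstract}

\section*{Introduction}

The geometric side of the invariant trace formula is built from distributions $I_M(\gamma)$, where $M$ is a Levi subgroup of a reductive group $G$ over a local field $F$ and $\gamma\in M$. They arise from weighted orbital integrals by subtracting weighted characters. The number $I_M(\gamma,f)$ depends only on the function $\hat f(\pi)=\tr\pi(f)$ on the tempered dual, and to compute the Fourier transform of $I_M(\gamma)$ is to make this dependence explicit. Arthur proved in~\cite{a-Ftr} that it is given by smooth kernels, but his proof does not evaluate them.

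For $F=\mathbb R$ the kernels satisfy differential equations, which were used to compute them for $\mathrm{SL}(2)$ in~\cite{ahs}, in real rank one in~\cite{ho-1} and for $\GL(3)$ in~\cite{ho-3}. In~\cite{ho}, Hoffmann expands the kernels in standard solutions of these equations, finds some of the coefficients from Arthur's asymptotic formula~\cite{a-asym} and proves descent formulas. Over a $p$-adic field there are no differential equations, and as far as we know only $\GL(2)$ has been treated. Cheng~\cite{ch} evaluated its kernels at the trivial character, and Wang, Cui and Peng~\cite{wcp} did so in general. Their formulas for $I_M(\gamma)$ on $\GL(3)$ still contain weighted characters. One obstacle is that the kernels include the characters of the discrete series at non-elliptic elements. Formulas for these, such as those of \cite{adss} and~\cite{as}, generally rest on tameness assumptions.

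Our aim is to compute the Fourier transform for $G=\GL(n,F)$ and $M=\GL(n-1,F)\times F^\times$ over any $p$-adic field. The result is simplest if one also takes the Fourier transform in the variable~$\gamma$. Let $I_M^\natural$ be the sum of $I_M$ and the orbital integral multiplied by $\log_q|D^G/D^M|^{1/2}$. For a square-integrable representation $\xi=\sigma\otimes\chi$ of $M$, Theorem~\ref{main} states that
\[
\langle\xi,I_M^\natural(f)\rangle
=-\frac{|\gamma(0,\sigma,\mathrm{Ad})|}{1-q^{-1}}\;
\fp\int\frac{\hat f(\pi)}{|\gamma(0,\pi\times\check\sigma)|^2}\,d\mu(\pi).
\]
On the left, $I_M^\natural(\gamma,f)$ is integrated against the character of~$\xi$. On the right, $\mu$ is the Plancherel measure for the central character $\omega_\sigma\chi$, and the finite part is taken at the only pole $\pi=\sigma\times\chi$. With Arthur's canonical normalisation of weighted characters there are no further terms. Descent then determines $I_M(\gamma,f)$ for all regular $\gamma\in M$. It also covers every maximal Levi subgroup at those regular elements one of whose two components is split.

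Theorem~\ref{branch} shows that the same kernel gives the restriction to $M$ of any tempered character. This can be iterated, and it expresses the character on the split torus as an integral over chains of tempered representations of $\GL(n-1)$, \dots, $\GL(1)$, in the manner of Gelfand and Tsetlin. Only Plancherel measures, central characters and absolute values of gamma factors enter, so wild representations are included.

Our substitute for the differential equations is the formula for the composite of two intertwining operators on $\GL(2n-1)$. We evaluate it on a vector supported in the big cell, a device that we take from Shahidi's work on reducibility~\cite{sh-2}. This yields the Fourier transform away from the pole of the kernel. What remains is supported at one point, and we determine it by letting $\gamma$ and $f$ tend to infinity together, following the idea of \cite{a-asym} and~\cite{ho}.

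We do not solve the $p$-adic problem for all Levi subgroups. For $\GL(k)\times\GL(1)^{n-k}$ with $k<n-1$ we obtain only the part of the Fourier transform that lies on the discrete series of~$G$. Elements whose characteristic polynomial has two nonlinear irreducible factors are covered only in so far as descent applies.

\section{Notation and invariant distributions}

Let $F$ be a finite extension of $\mathbb Q_p$ with ring of integers $\CO$, uniformiser $\varpi$ and residue field of order~$q$. We put $G_n=\GL(n,F)$ and identify its centre with~$G_1$. In every space of matrices, the integral ones are given volume~$1$. The Haar measure on $G_n$ is this measure divided by $|\det x|^n$, so $\CO^\times$ has volume $\kappa=1-q^{-1}$. We write $\|x\|$ for the largest absolute value of an entry of $x$ and put $\ell(x)=\log_q(\|x\|\|x^{-1}\|)$.

The tempered dual of $G_n$ is denoted by $\Pi(G_n)$, its square-integrable part by $\Pi_2(G_n)$, and normalised induction by~$\times$. Every element of $\Pi(G_n)$ is a product of square-integrable representations, which we call its factors. We write $\Theta_\pi$ and $\omega_\pi$ for the character and the central character of $\pi$, $D$ for the Weyl discriminant and $\Xi$ for Harish-Chandra's spherical function. We shall use the following estimates (see \cite{hc-1},~\cite{cl},~\cite{wa}), in which $d$ is large and $\eps>0$ is small.
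\begin{itemize}
\item[(E1)] For a maximal torus $T$, the function
\[
|D(\gamma)|^{1/2}\int_{G_n/T}\Xi(g\gamma g^{-1})(1+\ell(g\gamma g^{-1}))^{-d}\,d\dot g
\]
is bounded on the regular set of~$T$.
\item[(E2)] The function $|D|^{-1/2-\eps}$ is locally integrable. For tempered $\pi$, the function $|D|^{1/2}\Theta_\pi$ is $O((1+\ell)^d)$.
\item[(E3)] A matrix coefficient $h$ of $\pi\in\Pi_2(G_n)$ is $O(\Xi\,q^{-\eps\ell})$. For the unipotent radical $U$ of a proper parabolic subgroup, $\Xi\,(1+\ell)^{-d}$ is integrable over $U$, and $\int_Uh(xux')\,du=0$ for all $x$, $x'$.
\end{itemize}

From now on $n\ge2$, $m=n-1$, $G=G_n$, $H=G_m$ and $K=\GL(n,\CO)$. The block diagonal subgroup $M=H\times C$, where $C=G_1$, has elements $\gamma=(y,a)$. Let $P$ and $\bar P=M\bar U$ be the upper and lower parabolic subgroups with Levi component~$M$. Let $\iota$ be the matrix formed by the first $m$ columns of the unit matrix and $e$ its last column. Their transposes are $\iota^*$ and~$e^*$. We put
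\[
\Delta(\gamma)=|D(\gamma)/D^M(\gamma)|^{1/2}=|\det(y-a)|\,|a^m\det y|^{-1/2}.
\]

For a $G$-regular $\gamma\in M$ with centraliser $T$ and $f$ in the Schwartz space $\CC(G)$, the weighted orbital integral is
\[
J_M(\gamma,f)=|D(\gamma)|^{1/2}\int_{G/T}f(g\gamma g^{-1})v(g)\,d\dot g,
\qquad v(g)=\log_q(\|ge\|\,\|e^*g^{-1}\|).
\]
This is Arthur's weight if we take logarithms to base $q$ and give the coroot length one. Without the weight we get the orbital integral $J_G(\gamma,f)$.

For $\xi=\sigma\otimes\chi\in\Pi(M)$ we put $\xi_z=\sigma|{\det}|^z\otimes\chi|\cdot|^{-mz}$ and realise $\CI_P(\xi_z)$ on a fixed space of functions on~$K$. Let $\sJ(z)=J_{\bar P|P}(\xi_z)$ be the standard intertwining operator, and define the scalar $\rho(z)$ by $\rho(z)J_{P|\bar P}(\xi_z)\sJ(z)=1$. The canonical weighted character of~\cite{a-norm} is given, whenever $\sJ$ is regular at $0$, by
\begin{equation}\label{wch}
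\phi_M(f,\xi)=-\frac1{n\log q}\tr\left(\Bigl(\sJ(0)^{-1}\sJ'(0)+\frac{\rho'(0)}{2\rho(0)}\Bigr)\CI_P(\xi,f)\right).
\end{equation}
One obtains $I_M(\gamma,f)$ from $J_M(\gamma,f)$ by subtracting the normalised orbital integral at $\gamma$ of a function on $M$ with traces $\phi_M(f,\xi)$. It depends only on $\hat f$ (see~\cite{a-Ftr}). We set
\[
I_M^\natural(\gamma,f)=I_M(\gamma,f)+\log_q\Delta(\gamma)\,J_G(\gamma,f),
\]
and we omit $\gamma$ from the notation when we regard these as functions of~$\gamma$.

For a function $I$ on the regular conjugacy classes of $M$, let
\[
\langle\xi,I\rangle=\sum_T|W(M,T)|^{-1}\int_T|D^M(\gamma)|^{1/2}\Theta_\xi(\gamma)I(\gamma)\,d\gamma,
\]
where $T$ runs through the conjugacy classes of maximal tori of~$M$. The Weyl integration formula gives
\begin{equation}\label{pair}
\langle\xi,J_G(f)\rangle=\hat f(\CI_P(\xi)),\qquad
\langle\xi,I_M(f)\rangle=\langle\xi,J_M(f)\rangle-\phi_M(f,\xi).
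\end{equation}
If $p_y$ is the characteristic polynomial of $y$, then $gee^*g^{-1}=p_y(g\gamma g^{-1})/p_y(a)$. Hence $v(g)$ is bounded by $|\log_q\Delta(\gamma)|$ plus a multiple of $1+\ell(g\gamma g^{-1})$. By (E1) and (E2), the pairing $\langle\xi,I_M^\natural(f)\rangle$ therefore converges absolutely and is continuous in $f\in\CC(G)$.

\section{The kernel}

Gamma factors are taken with respect to an additive character of conductor~$\CO$. For tempered representations $\pi$ and $\sigma$ of any two general linear groups we put
\[
j(\pi,\sigma)=|\gamma(0,\pi\times\check\sigma)|^{-2}.
\]
This function is symmetric, multiplicative in the factors of either argument, and unchanged if both arguments are replaced by their contragredients. It is finite unless $\pi$ and $\sigma$ have a common factor.

Let $\mathbf P$ and $\bar{\mathbf P}$ be the upper and lower parabolic subgroups from which $\pi\otimes\sigma$ is induced. The integral defining $J_{\bar{\mathbf P}|\mathbf P}(\pi|{\det}|^s\otimes\sigma)$ converges absolutely for $s>0$, and that defining $J_{\mathbf P|\bar{\mathbf P}}(\pi|{\det}|^s\otimes\sigma)$ does so for $s<0$. Both operators are products of operators of rank one, indexed by a factor of $\pi$ and a factor of~$\sigma$. On the unitary axis these are regular, apart from a simple pole where the two factors are equivalent (\cite{wa}, chapter~IV). Shahidi~\cite{sh-1} proved that
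\begin{equation}\label{JJ}
J_{\mathbf P|\bar{\mathbf P}}(\pi\otimes\sigma)\,J_{\bar{\mathbf P}|\mathbf P}(\pi\otimes\sigma)=j(\pi,\sigma).
\end{equation}

Let $\mu_n$ be the Plancherel measure of $G_n$ and $\mu_{n,\omega}$ the one for the central character~$\omega$. Thus $d\mu_n=d\mu_{n,\omega}\,d\omega$, where $d\omega$ is dual to the measure on~$G_1$. A square-integrable $\pi$ has mass $d(\pi)$ for $\mu_{n,\omega_\pi}$, and by \cite{hii} this formal degree satisfies $n\,d(\pi)=|\gamma(0,\pi,\mathrm{Ad})|$, where $\mathrm{Ad}$ has dimension $n^2-1$. With our measures, the Plancherel measure at a generic point $\pi\times\sigma$ is the product of those at $\pi$ and $\sigma$, divided by $j(\pi,\sigma)$ (see~\cite{wa}).

\begin{lemma}\label{kernel}
Let $\xi=\sigma\otimes\chi\in\Pi_2(M)$ with $\sigma\ne\chi$, and put $\omega=\omega_\sigma\chi$ and $\pi_z=\CI_P(\xi_z)$. The measure $j(\pi,\sigma)\,d\mu_{n,\omega}(\pi)$ has a smooth density except at~$\pi_0$. For small $z\in i\mathbb R$,
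\[
-\frac{m\,d(\sigma)}\kappa\,j(\pi_z,\sigma)\,d\mu_{n,\omega}(\pi_z)
=\frac1{z^2\log q}\Bigl(1+\frac{\rho'(0)}{n\rho(0)}z+O(z^2)\Bigr)\frac{|dz|}{2\pi}.
\]
\end{lemma}
The condition $\sigma\ne\chi$ is automatic for $n\ge3$.

\begin{proof}
The only $\pi$ with central character $\omega$ that has $\sigma$ as a factor is~$\pi_0$. Write $\sigma_z=\sigma|{\det}|^z$. Then $j(\pi_z,\sigma)=j(\sigma_z,\sigma)\rho(mz/n)^{-1}$ and
\[
d\mu_{n,\omega}(\pi_z)=\rho(z)\,d\mu_m(\sigma_z)=\rho(z)\,\frac{m\,d(\sigma)\log q}\kappa\,\frac{|dz|}{2\pi}.
\]
The function $j(\sigma_z,\sigma)$ is even in $z$, and
\[
\gamma(z,\sigma\times\check\sigma)=\frac{1-q^{-z}}{1-q^{z-1}}\,\gamma(z,\sigma,\mathrm{Ad}).
\]
Hence $j(\sigma_z,\sigma)=-\kappa^2(m\,d(\sigma)z\log q)^{-2}(1+O(z^2))$. It remains to multiply these expressions.
\end{proof}

In the situation of the lemma we define a tempered distribution by
\begin{equation}\label{defK}
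\CK(\xi,f)=-\frac{m\,d(\sigma)}\kappa\;\fp\int j(\pi,\sigma)\hat f(\pi)\,d\mu_{n,\omega}(\pi).
\end{equation}
The finite part is the constant term, as $\delta\to0$, of the integral from which the points $\pi_z$ with $|z|<\delta$ have been removed.

\section{A double integral}

Let $X$ and $Y$ run through the matrices of sizes $n\times m$ and $m\times n$. For functions $f$ on $G$ and $h$ on $H$ we put
\[
B(X,Y)=f(1+XY)\,h(1+YX)\,|\det(1+YX)|^{-(n+m)/2},\qquad
A(X)=\int_{\|Y\|\le1}B(X,Y)\,dY.
\]
One of $f$ and $h$ will always have compact support. The determinant of $1+YX$, which equals that of $1+XY$, then stays in a compact subset of~$F^\times$.

Almost every pair $(X,Y)$ is of the form $(g\iota(y-1),\iota^*g^{-1})$ for unique $y\in H$ and $g\in G/C$. Then $1+YX=y$ and $1+XY=g(y,1)g^{-1}$. The measure $dX\,dY$ is $G$-invariant, and at $g=1$ the Jacobian is $|\det(y-1)|$ for the additive measure in~$y$. Therefore
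\begin{equation}\label{geom}
B(X,Y)\,dX\,dY=f(g(y,1)g^{-1})\,h(y)\,\Delta(y,1)\,d\dot g\,dy.
\end{equation}

For $\sigma\in\Pi_2(H)$, let $\CZ_\sigma$ be the ideal in the Bernstein centre of $G$ whose elements vanish at $\sigma\times\chi$ for all~$\chi$.

\begin{lemma}\label{double}
The function $A$ is integrable in each of the following cases.
\begin{itemize}
\item[(a)] $f$ is a matrix coefficient of $\pi\in\Pi_2(G)$, and $h\in C_c^\infty(H)$. Then
\[
\int A(X)\,dX=f(1)\int j(\pi,\sigma)\hat h(\sigma)\,d\mu_m(\sigma).
\]
\item[(b)] $h$ is a matrix coefficient of $\sigma\in\Pi_2(H)$, and $f\in\zeta^2C_c^\infty(G)$ for some $\zeta\in\CZ_\sigma$. Then
\[
\int A(X)\,dX=h(1)\int j(\pi,\sigma)\hat f(\pi)\,d\mu_n(\pi).
\]
\end{itemize}
\end{lemma}
\begin{proof}
By the Plancherel formula, $f(x)h(y)$ is a finite sum of integrals
\[
\int_\Lambda\beta(\lambda)\langle\Pi_\lambda(x,y^{-1})w,w'\rangle\,d\lambda,
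\qquad\Pi_\lambda=\pi_\lambda\otimes\sigma_\lambda,
\]
over compact tori $\Lambda$, with smooth~$\beta$. We suppress this sum in the notation. In case~(a), $\pi_\lambda=\pi$, while $\sigma_\lambda$ is induced from the unitary unramified twists of a square-integrable representation and realised on a fixed space. In case~(b), $\pi_\lambda$ is such a family, $\sigma_\lambda=\check\sigma$, and $\beta$ is divisible by $\zeta(\check\pi_\lambda)^2$. In both cases we have to show that
\begin{equation}\label{claim}
\int A(X)\,dX=\int_\Lambda\beta(\lambda)\,j(\pi_\lambda,\sigma_\lambda)\langle w,w'\rangle\,d\lambda.
\end{equation}
Put $\Pi_{\lambda,s}=\pi_\lambda|{\det}|^s\otimes\sigma_\lambda$. In case~(a) the intertwining operators have no poles on $\Lambda$, since $\pi$ is not a factor of~$\sigma_\lambda$. In case~(b) they have simple poles along hypersurfaces on which $\zeta(\check\pi_\lambda)$ vanishes. Each of them, multiplied by $\zeta(\check\pi_\lambda)$, is therefore smooth for $s=0$ and remains bounded as the real number $s$ tends to~$0$. This justifies the limits under the integral over $\Lambda$ below.

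Let $u(X)$ and $\bar u(Y)$ denote the elements of the unipotent radicals of $\mathbf P$ and $\bar{\mathbf P}$ in $G_{n+m}$. Let $\phi$ be the vector in the representation induced from $\Pi_{\lambda,s}$ that is supported on the cosets $\mathbf P\bar u(Y)$ with $\|Y\|\le1$ and has the value $w$ at these $\bar u(Y)$. In the compact picture it is independent of $\lambda$ and~$s$. If $Y'=-(1+YX)^{-1}Y$, then
\[
\bar u(Y')u(X)=u(X')\,\bigl(1+XY,(1+YX)^{-1}\bigr)\,\bar u(-Y)
\]
for some $X'$, and $dY'=|\det(1+YX)|^{-n-m}dY$. The square root of the modular character of $\mathbf P$ at the middle factor is $|\det(1+YX)|^{(n+m)/2}$. So for $s>0$,
\[
\int_\Lambda\beta(\lambda)\bigl\langle(J_{\bar{\mathbf P}|\mathbf P}(\Pi_{\lambda,s})\phi)(u(X)),w'\bigr\rangle\,d\lambda
=\int_{\|Y\|\le1}B(X,Y)|\det(1+YX)|^s\,dY.
\]
Letting $s\to0$, we obtain
\[
A(X)=\int_\Lambda\langle\psi_\lambda(u(X)),w'\rangle\,d\lambda,\qquad
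\psi_\lambda=\beta(\lambda)J_{\bar{\mathbf P}|\mathbf P}(\Pi_\lambda)\phi.
\]
Here $\psi_\lambda$ varies smoothly in a space of finite dimension.

Let $(x,y)$ be the Levi component of $u(X)$ in the Iwasawa decomposition for~$\bar{\mathbf P}$. Then $|\det x|=|\det y|^{-1}\ge\max(1,\|X\|)$. The torus $\Lambda$ is stable under twisting the variable factor by $|{\det}|^{it}$. Integrating by parts in this direction and bounding tempered coefficients by $\Xi$, we find for every $d$ that
\[
A(X)=O\bigl(\delta_{\bar{\mathbf P}}(x,y)^{1/2}\,\Xi(x)\,\Xi(y)\,(1+\log|\det x|)^{-d}\bigr).
\]
For large $d$ the right-hand side is integrable (\cite{wa}, section~II.4). For $s>0$ we have
\[
\int A(X)|\det x|^{-s}\,dX=\int_\Lambda\bigl\langle(J_{\mathbf P|\bar{\mathbf P}}(\Pi_{\lambda,-s})\psi_\lambda)(1),w'\bigr\rangle\,d\lambda.
\]
Letting $s\to0$ and using (\ref{JJ}) and $\phi(1)=w$, we get~(\ref{claim}).
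\end{proof}

\section{Away from the pole}

We now evaluate the integral of Lemma~\ref{double}(b) by means of~(\ref{geom}). Throughout this section, $\sigma\in\Pi_2(H)$ and $h(y)=\langle\sigma(y)w,w\rangle$ for a smooth unit vector~$w$. Let $Z$ be the centre of $H$ and $K_l\subset H$ the principal congruence subgroup of level~$l$.

\begin{lemma}\label{est}
Let $\Omega\subset H$ be compact. If $l\ge1$ and $\phi$ is a $K_l$-biinvariant function supported in $\Omega$ with $|\phi|\le1$, then
\[
\int_{H/Z}\Bigl|\int_H\phi(y)h(\eta y\eta^{-1})\,dy\Bigr|\,d\dot\eta
=O\Bigl(q^{-l}+l^m\int_H|\phi|\,|D^H|^{-1/2}\Bigr),
\]
uniformly in $l$ and~$\phi$.
\end{lemma}
\begin{proof}
We split the integral according as $\ell(\eta)\le R$ or not, where $R\ge1$. Let $y$ be regular with centraliser~$T$. Two elements of a coset $\eta T$ with $\ell\le R$ differ by an element of $T$ whose eigenvalues have ratios of absolute value at most~$q^{2R}$. Such elements form a set of volume $O(R^m)$ in $T/Z$. By (E1) and (E3),
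\begin{equation}\label{ball}
\int_{\ell(\eta)\le R}|h(\eta y\eta^{-1})|\,d\dot\eta=O(R^m|D^H(y)|^{-1/2}).
\end{equation}

For the second part, write $e_V$ for the projector on the vectors fixed by a compact group~$V$. The inner integral is at most $\vol(\Omega)\|e_{K_l}\sigma(\eta^{-1})w\|^2$. By the Cartan decomposition it suffices to estimate $\|e_{K_l}\sigma(t)w\|^2$ for finitely many vectors in place of $w$, where $t$ is diagonal with entries $\varpi^{t_1},\dots,\varpi^{t_m}$ and $t_1\ge\dots\ge t_m$. Let $U$ be the upper triangular unipotent group and $V=t^{-1}(U\cap K_l)t$. Then
\[
\|e_{K_l}\sigma(t)w\|^2\le\|e_Vw\|^2=\vol(V)^{-1}\int_Vh(u)\,du.
\]
The volume of the double coset of $t$ is $O(q^{lm^2}\vol(V))$.

Choose $i$ with $t_i-t_{i+1}\ge\ell(t)/m$. Let $U_i$ be the unipotent radical of the corresponding maximal parabolic subgroup. Then $V=V'(V\cap U_i)$, where $V'$ lies in the Levi component, and $V$ contains all elements of $U_i$ whose off-diagonal block has norm at most $q^{\ell(t)/m-l}$. By (E3), the integral of $h$ over $V$ is minus its integral over the complement of $V$ in $V'U_i$. On that complement $\ell\ge\ell(t)/m-l$, so by (E3) again the integral is $O(q^{-\eps(\ell(t)/m-l)/2})$.

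Summing over $t$ modulo $Z$ with $\ell(t)>R$, we see that the second part is $O(q^{cl-\eps'R})$ for certain positive constants $c$ and~$\eps'$. Now take for $R$ a large multiple of~$l$.
\end{proof}

\begin{prop}\label{off}
Let $\xi=\sigma\otimes\chi$ with $\sigma\ne\chi$, and let $f\in\zeta^2C_c^\infty(G)$ for some $\zeta\in\CZ_\sigma$. Then $\langle\xi,I_M^\natural(f)\rangle=\CK(\xi,f)$.
\end{prop}
\begin{proof}
For a matrix $X$ of size $n\times m$, let $\|{\wedge}X\|$ be the largest absolute value of its minors of size~$m$. Normalise the measure on $K$ so that $dg=dk\,d\bar u\,d\gamma$ for $g=k\bar u\gamma$. For $y\in H$ and a row vector $c$, put
\[
f^\flat(y,c)=|\det y|^{-1/2}\int_Kf\Bigl(k\begin{pmatrix}y&0\\c&1\end{pmatrix}k^{-1}\Bigr)dk,\qquad
\theta(y,c)=\log_q\Bigl\|{\wedge}\binom{y-1}c\Bigr\|.
\]
The function $f^\flat$ is smooth with compact support. On that support $\theta$ is bounded above, and $\theta\ge\log_q|\det(y-1)|$.

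In (\ref{geom}) we write $g=k\bar u\eta^{-1}$ with $\eta\in H$ and rename $\eta^{-1}y\eta$ to~$y$. If $b$ is the lower left block of $\bar u$ and $c=b(y-1)$, then
\[
X=k\binom{y-1}c\eta^{-1},\qquad Y=\eta\,\iota^*k^{-1},\qquad
\Delta(y,1)\,db=|\det y|^{-1/2}dc.
\]
Moreover,
\begin{equation}\label{theta}
\theta(y,c)=v(g)+\log_q|\det(y-1)|.
\end{equation}
Let $h_i(y)$ be the integral of $h(\eta y\eta^{-1})$ over the integral matrices $\eta$ with $\val\det\eta=i$. The integral $E_N$ of $A(X)$ over the set $\|{\wedge}X\|\le q^N$ is then
\[
E_N=\iint f^\flat(y,c)\sum_{i\le N-\theta(y,c)}h_i(y)\,dc\,dy.
\]
All of this converges absolutely by (\ref{ball}) and (E2).

The function $y\mapsto\int f^\flat(y,c)\,dc$ is the restriction to $H$ of the constant term of $f$ along~$\bar P$. As $\CI_{\bar P}(\sigma\otimes\chi',f)=0$ for all $\chi'$, this function acts by zero in $\sigma$. It is therefore orthogonal to every~$h_i$. Denoting characteristic functions by square brackets, we get for large~$N$
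\[
E_N=\sum_{i\in\mathbb Z}\int_H\phi_i(y)h_{N+i}(y)\,dy,\qquad
\phi_i(y)=\int f^\flat(y,c)\bigl([\theta(y,c)\le-i]-[i\le0]\bigr)\,dc.
\]
The functions $\phi_i$ vanish for $i\ll0$, are uniformly bounded and are supported in a fixed compact set. There is a constant $l$ such that, for $i>0$, the function $\phi_i$ is $K_{i+l}$-biinvariant. It then vanishes unless $|\det(y-1)|\le q^{-i}$. By (E2) and H\"older's inequality, the bounds that Lemma~\ref{est} gives for the $\phi_i$ decrease exponentially in~$i$.

The sum $h_N+\dots+h_{N+m-1}$ is $\kappa$ times the integral of $h(\eta y\eta^{-1})$ over a subset of $H/Z$, and any compact set is contained in this subset for large~$N$. By the orthogonality relations and dominated convergence,
\[
\lim_{N\to\infty}\frac{E_N+\dots+E_{N+m-1}}m
=\frac\kappa{m\,d(\sigma)}\sum_i\hat\phi_i(\sigma)
=-\frac\kappa{m\,d(\sigma)}\int_H\Theta_\sigma(y)\int f^\flat(y,c)\theta(y,c)\,dc\,dy.
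\]
The limit is also given by Lemma~\ref{double}(b). By (\ref{theta}), the normalised orbital integral on $H$ of the inner integral is
\[
J_M((y,1),f)+\log_q|\det(y-1)|\,J_G((y,1),f).
\]

We apply the resulting identity to the functions $f(a\,\cdot\,)$ with $a\in F^\times$ and integrate it against $\omega(a)=\omega_\sigma(a)\chi(a)$. The function $j(\pi,\sigma)\hat f(\pi)$ is smooth, so Fourier inversion on $F^\times$ gives
\[
\bigl\langle\xi,\,J_M(f)+\log_q|\det(y/a-1)|\,J_G(f)\bigr\rangle=\CK(\xi,f).
\]
The logarithm differs from $\log_q\Delta(y,a)$ by $\frac12\log_q|\det(y/a)|$. By (\ref{pair}), this difference contributes a multiple of the derivative of $\hat f(\pi_z)$ at $z=0$, which vanishes. Finally, $\phi_M(f,\xi)=0$ because $\pi_0(f)=0$.
\end{proof}

\section{The contribution of the pole}

We keep $\xi=\sigma\otimes\chi\in\Pi_2(M)$ with $\sigma\ne\chi$ fixed. Choose $\varphi\in C_c^\infty(M)$ with $\hat\varphi(\xi)\ne0$ as follows. If $n\ge3$, we require that $y$ be regular elliptic for all $(y,a)$ in its support. If $n=2$, we put $\xi'=\chi\otimes\sigma$ and require that $\hat\varphi(\xi'_z)$ vanish at $z=0$ to some order at least two. This order can be made as large as we please, since $\xi'\ne\xi$.

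Let $K'\subset K$ be a proper principal congruence subgroup such that $\varphi$ is biinvariant under $K'\cap M$. Let $e'$ be its Haar measure of mass one, and put $a_0=(\varpi^{-1},1)\in M$. For large $N$ we define
\[
\varphi_N(\gamma)=\xi(a_0)^{-N}\varphi(a_0^{-N}\gamma),\qquad
f_N=\int_M\varphi_N(\gamma)\Delta(\gamma)\,(e'*\delta_\gamma*e')\,d\gamma,
\]
where $\delta_\gamma$ is the point measure. Then $f_N\in C_c^\infty(G)$ and $\hat\varphi_N(\xi_z)=q^{mNz}\hat\varphi(\xi_z)$.

\begin{lemma}\label{asym}
As $N\to\infty$, both $\langle\xi,I_M^\natural(f_N)\rangle$ and $\CK(\xi,f_N)$ are equal to
\[
\frac1{2\log q}\Bigl(\frac d{dz}\hat\varphi_N(\xi_z)\Big|_{z=0}+\frac{\rho'(0)}{n\rho(0)}\hat\varphi(\xi)\Bigr)+o(1).
\]
\end{lemma}
\begin{proof}
On the support of $\varphi_N$ we have $\Delta(y,a)=|\det(y/a)|^{1/2}=\delta_P(y,a)^{1/2}$, and conjugation by $\gamma$ is strongly contracting on~$\bar U$. We use the standard consequences of this (see~\cite{ca}). Every element in the support of $f_N$ is $K'$-conjugate to one in the support of $\varphi_N$, and
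\begin{equation}\label{class}
\int_Gf_N\Theta=\int_M\varphi_N\Delta\Theta
\end{equation}
for every class function $\Theta$ on~$G$. For an admissible representation $\pi$, the map from its $K'$-fixed vectors to the $(K'\cap M)$-fixed vectors of the normalised Jacquet module $\pi_{\bar U}$ is onto and intertwines $f_N$ with~$\varphi_N$. The operator $e'\pi(a_0)e'$ is nilpotent on its kernel.

Suppose that $\gamma\in M$ is regular and $f_N(g\gamma g^{-1})\ne0$. If $n\ge3$, then $g\gamma g^{-1}$ has only one eigenvalue in $F$, so $g\in KM$. For $n=2$ the same is true, because $K$ contains the permutation matrices. Thus $v(g)=0$ and $J_M(f_N)=0$. Equation (\ref{class}) gives
\[
\langle\xi,\log_q\Delta\cdot J_G(f_N)\rangle=\frac1{2\log q}\,\frac d{dz}\hat\varphi_N(\xi_z)\Big|_{z=0}.
\]
For $n=2$ there is a second term with $\xi'$ in place of $\xi$, which vanishes by the choice of~$\varphi$.

Next we compute the weighted character. For a $(K'\cap M)$-fixed vector $w$ of $\xi$, let $S(w)$ be the $K'$-fixed vector of $\pi_0=\CI_P(\xi)$ with support $PK'$ and value $w$ at~$1$. For a $K'$-fixed vector $\phi$ of $\pi_0$, let $L(\phi)=(\sJ(0)\phi)(1)/\vol(\bar U\cap K')$. Then $LS=1$ and
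\[
L\,\pi_0(f_N)=\xi(\varphi)L,\qquad\pi_0(f_N)S=S\,\xi(\varphi).
\]
The first relation holds because $L$ factors through the Jacquet module. The second follows from it, since $\pi_0(f_N)S(w)$ is again supported on $PK'$.

The operators $\pi_0(f_N)$ tend to zero on the kernel of~$L$. Indeed, for $n\ge3$ the remaining constituents of $(\pi_0)_{\bar U}$ come from a proper Jacquet module of $\sigma$, so $a_0$ acts on them with absolute value less than one. For $n=2$ the remaining constituent is $\xi'$, on which $\varphi_N$ vanishes. Hence $\pi_0(f_N)\to S\xi(\varphi)L$. Now $(\sJ(z)S(w))(1)=\vol(\bar U\cap K')w$ is independent of $z$, so that $L\,\sJ(0)^{-1}\sJ'(0)S=0$. By (\ref{wch}),
\[
\phi_M(f_N,\xi)\to-\frac{\rho'(0)}{2n\rho(0)\log q}\,\hat\varphi(\xi).
\]
Together with (\ref{pair}), this proves the first assertion.

We turn to $\CK(\xi,f_N)$. Only finitely many components of $\Pi(G)$ have $K'$-fixed vectors. If $\pi$ is square-integrable, then $\hat f_N(\pi)=\tr\pi_{\bar U}(\varphi_N)$ tends to zero. Otherwise (\ref{class}) and the formula for induced characters~\cite{vd} show that $\hat f_N(\pi)$ is almost everywhere the sum of $\hat\varphi_N(\xi'')$ over the $\xi''\in\Pi_2(M)$ that induce~$\pi$. Up to $o(1)$, the integral (\ref{defK}) thus extends over finitely many circles $\{\xi''_z\}$. On each of them, the integrand depends on $N$ only through $q^{mNz}$ and a constant of absolute value one. Its only pole is at $\xi$, because for $n=2$ the pole at $\xi'$ is cancelled by~$\hat\varphi$. For a smooth function $g$ of compact support on $i\mathbb R$ we have
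\[
\fp\int\frac{e^{tz}g(z)}{z^2}\,\frac{|dz|}{2\pi}=\frac12\bigl(tg(0)+g'(0)\bigr)+o(1)\qquad(t\to+\infty).
\]
The second assertion now follows from Lemma~\ref{kernel} and the Riemann--Lebesgue lemma.
\end{proof}

\begin{theo}\label{main}
Let $\xi=\sigma\otimes\chi\in\Pi_2(M)$ with $\sigma\ne\chi$, and put $\omega=\omega_\sigma\chi$. For all $f\in\CC(G)$,
\[
\langle\xi,I_M^\natural(f)\rangle
=-\frac{|\gamma(0,\sigma,\mathrm{Ad})|}{1-q^{-1}}\;
\fp\int\frac{\hat f(\pi)}{|\gamma(0,\pi\times\check\sigma)|^2}\,d\mu_{n,\omega}(\pi).
\]
\end{theo}
\begin{proof}
The right-hand side is $\CK(\xi,f)$. The difference $\CD(f)$ of the two sides is continuous on $\CC(G)$ and depends only on~$\hat f$. By the trace Paley--Wiener theorem~\cite{a-PW}, it is a distribution on~$\Pi(G)$. If $f$ is replaced by $f(a\,\cdot\,)$ with $a\in F^\times$, it gets multiplied by $\omega(a)^{-1}$. Hence it is a distribution on the set of representations with central character~$\omega$.

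By Proposition~\ref{off} and the density of $C_c^\infty(G)$, the distribution $\CD$ is annihilated by $\zeta^2$ for every $\zeta\in\CZ_\sigma$. The cuspidal supports of the representations $\sigma\times\chi'$, where $\chi'$ is any quasi-character, form a closed subvariety of the Bernstein variety. So a point $\pi$ in the support of $\CD$ has the cuspidal support of some $\sigma\times\chi'$, and the central character forces $\chi'=\chi$. A tempered representation of $G$ is determined by its cuspidal support, whence $\pi=\pi_0$. It follows that
\[
\CD(f)=\sum_{i=0}^kc_i\,\frac{d^i}{dz^i}\hat f(\pi_z)\Big|_{z=0}
\]
for certain constants~$c_i$.

Suppose that $c_k\ne0$. If $n=2$, choose $\varphi$ so that $\hat\varphi(\xi'_z)$ vanishes at $0$ to an order exceeding~$k+1$. Then, for any $n$, the functions $\hat f_N(\pi_z)$ and $q^{mNz}\hat\varphi(\xi_z)$ agree at $z=0$ up to order~$k$. So $\CD(f_N)$ is a polynomial in $N$ with the nonzero leading coefficient $c_k(m\log q)^k\hat\varphi(\xi)$. But it tends to zero by Lemma~\ref{asym}. Thus $\CD=0$.
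\end{proof}

{\noindent\it Example.} Let $f$ be the characteristic function of $K$. Suppose that $\sigma$ is ramified supercuspidal with conductor exponent $c(\sigma)$ and that $\omega$ is unramified. Then $j(\pi,\sigma)=q^{-nc(\sigma)}$ for all unramified $\pi$, the weighted character vanishes, and the integral of $\hat f$ against $\mu_{n,\omega}$ is~$\kappa$. We obtain
\[
\langle\xi,J_M(f)+\log_q\Delta\cdot J_G(f)\rangle=-m\,d(\sigma)\,q^{-nc(\sigma)}.
\]

\section{Descent}

Let $L=G_{n_1}\times G_{n_2}$ be any maximal Levi subgroup of~$G$. We give its coroot length one again and put $I_L^\natural=I_L+\log_q|D/D^L|^{1/2}J_G$. Consider a Levi subgroup
\[
M_1=G_{m_1}\times\dots\times G_{m_r}\times G_1^{n_2}
\]
of $L$, where $m_1+\dots+m_r=n_1$. We write $\langle\ ,\ \rangle_{M_1}$ for the pairing formed with $M_1$ in place of~$M$.

\begin{cor}\label{desc}
Let $\xi=\sigma_1\otimes\dots\otimes\sigma_r\otimes\chi_1\otimes\dots\otimes\chi_{n_2}\in\Pi_2(M_1)$, where $\sigma_i\ne\chi_k$ for all $i$ and~$k$. Let $\xi^{ik}$ be the product of the factors other than $\sigma_i$ and~$\chi_k$. For all $f\in\CC(G)$,
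\[
\langle\xi,I_L^\natural(f)\rangle_{M_1}
=-\sum_{i,k}\frac{m_i\,d(\sigma_i)}\kappa\;
\fp\int\frac{\hat f(\pi\times\xi^{ik})}{|\gamma(0,\pi\times\check\sigma_i)|^2}\,d\mu_{m_i+1,\,\omega_{\sigma_i}\chi_k}(\pi).
\]
These numbers determine $I_L(\gamma,f)$ for all regular $\gamma\in L$ whose second component is split. In particular, they determine $I_M(\gamma,f)$ for all regular $\gamma\in M$.
\end{cor}
\begin{proof}
For regular $\gamma\in M_1$, Arthur's descent formula (\cite{a-invI}, section~8, and~\cite{a-norm}) reads
\[
I_L(\gamma,f)=\sum_{S\supset M_1}d_{M_1}^G(L,S)\,I_{M_1}^S(\gamma,f_S),
\]
where $f_S$ is a constant term of~$f$. The coefficient vanishes unless $S$ arises from $M_1$ by merging a block $G_{m_i}$ with one of the last $n_2$ blocks. In that case it equals one, because the coroot of $S$ projects to that of~$L$. Also $|D/D^L|$ is the product of the $|D^S/D^{M_1}|$ over these~$S$. So the formula holds with $I^\natural$ in place of~$I$. On each $S$ we apply Theorem~\ref{main} to the merged block and the Weyl integration formula to the other blocks.

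The pairings are continuous in $\xi$, so the excluded $\xi$ do not matter. By induction on $M_1$, we may assume that $I_L^\natural(f)$ is known on the non-elliptic classes of~$M_1$. Subtracting their contribution, we get the integrals of $I_L^\natural(f)$ against all $\Theta_\xi$ over the elliptic classes. By the Jacquet--Langlands correspondence, these are the Fourier coefficients of an integrable class function on a product of multiplicative groups of division algebras. They determine that function. In the same way $J_G(f)$ is recovered from $\langle\xi,J_G(f)\rangle_{M_1}=\hat f(\sigma_1\times\dots\times\chi_{n_2})$.
\end{proof}

\section{The discrete part}

Let $\gamma$ be regular and elliptic in an arbitrary Levi subgroup~$L$. By Theorem~5.1 of~\cite{a-temp}, the part of the Fourier transform of $I_L(\gamma)$ that lies on $\Pi_2(G)$ is $|D(\gamma)|^{1/2}\Theta_{\check\pi}(\gamma)$, up to a sign and a constant that depends on the measures. We are going to compute these characters with the aid of Lemma~\ref{double}(a).

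Let $f$ be a matrix coefficient of $\pi\in\Pi_2(G)$. For $y\in H$ such that $\gamma=(y,1)$ is regular, let $O_N(y)$ be the integral of $f(g\gamma g^{-1})$ over those $g\in G/C$ for which $\|g\iota(y-1)\|\le q^N$ and $\|\iota^*g^{-1}\|\le q^N$. Let $T_H=E_1^\times\times\dots\times E_r^\times$ be a maximal torus of $H$, where the fields $E_i$ are embedded in consecutive diagonal blocks.

\begin{lemma}\label{trunc}
As $N\to\infty$, we have
\[
O_N(y)\to\frac{f(1)\,\Theta_\pi(y,1)}{n\,d(\pi)}
\]
locally uniformly on the set of $y\in T_H$ for which $(y,1)$ is regular.
\end{lemma}
\begin{proof}
All constants below are locally uniform in $y=(y_1,\dots,y_r)$. Let $G'$ be the set of $g\in G$ with $0\le\val\det g<n$. A function that is right invariant under $C$ has integral $n\kappa\int_{G/C}$ over $G'$. One that is invariant under the centre has $\kappa$ times its integral over $G$ modulo the centre.

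Let $\iota_i$ consist of the columns of $\iota$ that belong to the $i$th block. We define characteristic functions on $G'$ by
\[
\alpha_0=[\|e^*g^{-1}\|\le q^{(n+1)N}],\quad
\alpha_i=[\|\iota_i^*g^{-1}\|\le q^N],\quad
\beta_i=[\|g\iota_i(y_i-1)\|>q^N].
\]
If all $\beta_i$ vanish at $g$, then $\|e^*g^{-1}\|=\|{\wedge}(g\iota)\|/|\det g|=O(q^{mN})$. So for large $N$,
\[
n\kappa\,O_N(y)=\int_{G'}f(g\gamma g^{-1})u(g)\,dg,\qquad u=\alpha_0\prod_{i=1}^r\alpha_i(1-\beta_i).
\]
We compare $u$ with
\[
\tilde u=\alpha_0\prod_{i=1}^r(\alpha_i-\beta_i)=\sum_{S\subset\{1,\dots,r\}}(-1)^{|S|}u_S,\qquad
u_S=\alpha_0\prod_{i\notin S}\alpha_i\prod_{i\in S}\beta_i.
\]

Let $T=T_H\times C$. Every coset in $G/T$ has a representative $g\in G'$ with $\ell(g)=O(1+\ell(g\gamma g^{-1}))$, by Lemma~4.2 of~\cite{a-ltf}. The product $\|t_i\|\|t_i^{-1}\|$ is bounded on~$E_i^\times$. Hence $u_S(gt)\ne0$ implies $\|t^{-1}\|=O(q^{(n+1)N}\|g\|)$. The elements $t\in T$ with $gt\in G'$ and $u_S(gt)\ne0$ therefore form a set of volume $O((N+\ell(g))^n)$. By (E1) and (E3), the integral of $f(g\gamma g^{-1})u_S(g)$ converges absolutely, and so does the one with $u$, because $u\le u_\emptyset$.

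If $u(gt)\ne\tilde u(gt)$, then $\beta_i(gt)=1$ and $\alpha_i(gt)=0$ for some~$i$. This forces $\ell(g)\ge2N-O(1)$, so $\ell(g\gamma g^{-1})$ exceeds a positive multiple of~$N$. By the same estimates, replacing $u$ by $\tilde u$ changes the integral by $o(1)$.

Suppose that $S$ is not empty. Let $U_S$ be the unipotent radical of the stabiliser of the sum of the blocks in~$S$. Its elements fix $\iota_i$ for $i\in S$, and they fix $e^*$ and $\iota_i^*$ for $i\notin S$. Thus $u_S$ is right invariant under~$U_S$. The map $x\mapsto\gamma^{-1}x\gamma x^{-1}$ is a bijection of $U_S$ with constant Jacobian. By (E3), the term belonging to $S$ vanishes.

Finally, $u_\emptyset(g)=[\|(gt_N)^{-1}\|\le q^{2N}]$, where $t_N=(\varpi^N,\varpi^{-mN})\in M$ has determinant one and commutes with~$\gamma$. The remaining term is therefore the integral of $f(g\gamma g^{-1})$ over the set of $g\in G'$ with $\|g^{-1}\|\le q^{2N}$. This set is right invariant under $K$, so we may replace $\pi(\gamma)$ by the average of $\pi(k\gamma k^{-1})$ over~$K$. By Harish-Chandra's submersion principle~\cite{hc-2}, that average has finite rank, is locally constant in $\gamma$ and has trace $\Theta_\pi(\gamma)$. The orthogonality relations show that the term tends to $\kappa f(1)\Theta_\pi(\gamma)/d(\pi)$.
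\end{proof}

We attach to each $\pi\in\Pi(G_n)$ a positive measure $\nu_\pi$ on $\Pi(G_{n-1})$. If $\pi$ is square-integrable, it is
\[
d\nu_\pi(\sigma)=\frac{|\gamma(0,\pi,\mathrm{Ad})|}{|\gamma(0,\pi\times\check\sigma)|^2}\,d\mu_{n-1}(\sigma).
\]
For $n=1$ this is to be read as the unit mass at the trivial representation of~$G_0$. If $\pi$ has the factors $\tau_1,\dots,\tau_k$, then $\nu_\pi$ is the sum over $i$ of the images of $\nu_{\tau_i}$ under multiplication by the other factors.

\begin{theo}\label{branch}
Let $\pi\in\Pi(G)$. On the set of $y\in H$ for which $(y,1)$ is regular, we have the equality of distributions
\[
\Delta(y,1)\,\Theta_\pi(y,1)=\int\Theta_\sigma(y)\,d\nu_\pi(\sigma).
\]
\end{theo}
\begin{proof}
First let $\pi$ be square-integrable. Both sides are invariant, so it suffices to test them with a function $h$ supported near a point of a torus $T_H$ as above. Every element near such a point is conjugate under $\GL(m,\CO)$ to a nearby element of $T_H$, and $O_N$ is invariant under this conjugation. Hence Lemma~\ref{trunc} holds uniformly on the support of~$h$. The substitution $(X,Y)\mapsto(\varpi^{-N}X,\varpi^NY)$ preserves $B(X,Y)\,dX\,dY$, so (\ref{geom}) gives
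\[
\int_{\|X\|\le q^{2N}}A(X)\,dX=\int_Hh(y)\Delta(y,1)O_N(y)\,dy.
\]
We let $N\to\infty$, apply Lemma~\ref{double}(a) and use $n\,d(\pi)=|\gamma(0,\pi,\mathrm{Ad})|$.

In general, the formula of~\cite{vd} expresses $|D|^{1/2}\Theta_\pi$ at $(y,1)$ as a sum over the ways of distributing the irreducible blocks of $(y,1)$ among the factors of~$\pi$. The terms in which the last block goes to $\tau_i$ add up to the normalised class function on $H$ that is induced from $\Delta\Theta_{\tau_i}(\,\cdot\,,1)$ and the characters of the other factors. The assertion thus follows from the square-integrable case.
\end{proof}

The value at $(y,a)$ is obtained from the central character. By iteration, the theorem expresses $\Theta_\pi$ on $G_k\times G_1^{n-k}$ in terms of characters of~$G_k$. For the split torus no characters remain, and the formula holds pointwise.

\begin{cor}\label{split}
The measure $\nu_\pi$ has total mass~$n$. For $\pi_n\in\Pi(G_n)$ and a regular diagonal matrix $t$ with entries $t_1,\dots,t_n$,
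\[
|D(t)|^{1/2}\Theta_{\pi_n}(t)=\int\!\cdots\!\int\prod_{i=1}^n\frac{\omega_{\pi_i}(t_i)}{\omega_{\pi_{i-1}}(t_i)}\;d\nu_{\pi_2}(\pi_1)\cdots d\nu_{\pi_n}(\pi_{n-1}),
\]
where $\omega_{\pi_0}=1$. In particular, the left-hand side extends to a positive definite function on the split torus, with value $n!$ at the identity.
\end{cor}
\begin{proof}
We first show that $\nu_\pi$ is finite, for which we may assume that $\pi$ is square-integrable. Writing $c$ for conductor exponents, we have
\[
j(\pi,\sigma)=q^{-c(\pi\times\check\sigma)}\,|L(0,\pi\times\check\sigma)/L(1,\check\pi\times\sigma)|^2.
\]
We use the local Langlands correspondence~\cite{he}. The parameter of $\pi$ is irreducible and of larger dimension than that of~$\sigma$. So the inverse roots of $L(s,\pi\times\check\sigma)$ have absolute value at most $q^{-1/2}$, and the quotient of $L$-factors is bounded. If a slope of the parameter of $\sigma$ exceeds that of $\pi$, then it occurs in the tensor product with $n$ times its multiplicity. Hence $c(\pi\times\check\sigma)\ge nc(\sigma)-O(1)$ and $j(\pi,\sigma)=O(q^{-nc(\sigma)})$. By~\cite{jpss}, every $\sigma$ with $c(\sigma)\le c$ has a nonzero vector fixed by a certain subgroup of $\GL(m,\CO)$ of index at most~$q^{mc}$. These $\sigma$ therefore have Plancherel measure $O(q^{mc})$. As $n>m$, the measure $\nu_\pi$ is finite.

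Put $\Phi_\pi=|D|^{1/2}\Theta_\pi$ on the split torus. By induction, the functions $\Phi_\sigma$ for $\sigma\in\Pi(H)$ extend continuously, are bounded by $m!$ and have the value $m!$ at~$1$. Theorem~\ref{branch} and Fubini's theorem give
\[
\Phi_\pi(t',a)=\int\Phi_\sigma(t')\,\frac{\omega_\pi(a)}{\omega_\sigma(a)}\,d\nu_\pi(\sigma)
\]
on the regular set, where both sides are continuous. This proves the formula. Near the identity, $\Theta_\pi$ is a linear combination of the characters induced from the trivial representations of the parabolic subgroups. The Borel subgroup has coefficient one, since $\pi$ is generic (see~\cite{hv}). Hence $\Phi_\pi(t)\to n!$ as $t\to1$, and the mass of $\nu_\pi$ is~$n$.
\end{proof}

{\noindent\it Example.} Let $\pi$ be the Steinberg representation of $G_2$, for which $|\gamma(0,\pi,\mathrm{Ad})|=q^2/(q+1)$. We have $j(\pi,\chi)=q^{-2c(\chi)}$ if $\chi$ is ramified, and otherwise
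\[
j(\pi,\chi)=q^{-1}\,\frac{|1-q^{-3/2}\chi(\varpi)|^2}{|1-q^{-1/2}\chi(\varpi)|^2}.
\]
Summation over $\chi$ gives the total mass~$2$. If $|t|<1$, only the unramified characters contribute to $\Phi_\pi(t,1)$, and the residue theorem gives the familiar value~$|t|^{1/2}$.

\end{document}
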